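# Lewisian Fixed Points: Incomparability from the Two Sides of Axiom K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litak and Visser proved that the de Jongh–Visser and de Jongh–Sambin constructions of fixed points for the Lewis arrow are incomparable. We give a proof that involves no modal derivations. On the subsets of a three-element chain, reading the arrow as □α → □β validates only the first construction, and reading it as □(α → β) validates only the second. The algebras are Boolean, so the classical case is included. We also shorten the axiomatizations of the first construction and of the join, where one test formula replaces the uniqueness theorem for fixed points. As a supplement, we axiomatize the de Jongh–Sambin construction by a single axiom.

## 1 Introduction

Guarded fixed point equations can be solved explicitly in the provability logic GL. The basic case of this theorem of de Jongh and Sambin says that □δ(⊤) is a fixed point of □δ(p), and it holds intuitionistically too [Sam76, Smo85].

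Now replace the box by the Lewis arrow ⥽, a binary connective whose readings include preservativity and contraposed interpretability [LV18]. The box returns as □α := ⊤ ⥽ α. There are two candidates for a fixed point of ψ(p) ⥽ χ(p):

> θ_S := ψ(⊤) ⥽ χ(⊤),
>
> θ_V := ψ(□χ(⊤)) ⥽ χ(⊤).

The first imitates de Jongh and Sambin. The second was found by de Jongh and Visser for interpretability logic [dJV91]. It was carried over to the intuitionistic setting by Iemhoff, de Jongh and Zhou [IdJZ05], and to a weaker classical system by Iwata, Kurahashi and Okawa [IKO24].

Let JS and JV be the schemes asserting that θ_S and θ_V, respectively, are fixed points. The systems in the following statement are defined in §2, and extension stability in §7.

**Theorem 1.1** (Litak and Visser [LV19]).

- **(a)** iA⁻ ⊕ JV and iA⁻ ⊕ JS are incomparable, also when excluded middle is added to both.
- **(b)** iA⁻ ⊕ JV = iGLₐ⁻.
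- **(c)** iA⁻ ⊕ JV ⊕ JS = iGLW⁻.
- **(d)** iA⁻ ⊕ JV and iA⁻ ⊕ JS are extension stable.

### 1.1 Contributions

We prove all four parts from the definitions. There are two simplifications.

*Incomparability needs no derivations.* The proof in [LV19, §§6–7] derives JV in iGLₐ⁻ and JS in an auxiliary logic iGLP⁻. For this it uses two substitution principles and two forms of Löb's rule. It then refutes a consequence of each scheme on a Kripke frame for the other logic. One of these frames is necessarily non-classical, so the classical case needs a further example. Here both schemes are checked directly on one Boolean algebra, using the fact that the box of a set depends only on its least missing element (§§3–4).

*The axiomatizations need no uniqueness theorem.* In [LV19], the axioms of iGLₐ⁻ and iGLW⁻ are extracted from the schemes by identifying two fixed points of one formula. This goes through Löb's axiom for □, a strengthened Löb rule and uniqueness of fixed points. We use the formula

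> ((p → □β) → α) ⥽ β

instead. For α = β, its JV equation is already the axiom of iGLₐ⁻ (§5). Its JS equation then yields the axiom of iGLW⁻ (§6).

Several ingredients are borrowed:

- The algebra 𝔄_S below comes from a frame in [LV19, §7]. The counterexample p ⥽ ⊥ appears there too, adapted from [dJV91].
- The reading □α → □β is the discrete case of the semantics of de Groot and Litak [dGL26].
- The derivations of JV in iGLₐ⁻ and of JS in iGLW⁻ are those of [dJV91, IdJZ05, LV19], condensed. Lemma 3.1 is a semantic counterpart of the symmetric Löb rule that [LV19] uses in the first of them.
- The calculations in §7 follow [LV19].

Section 8 addresses two questions from [LV19]. The proof of Theorem 1.1 does not use it.

## 2 Basics

The language is that of intuitionistic propositional logic IPC with ⥽ added. A *theory* is a set of formulas that contains all instances of the IPC axioms and of Tr and Kₐ, and is closed under modus ponens and Nₐ:

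- **Tr**: ((α ⥽ β) ∧ (β ⥽ γ)) → (α ⥽ γ)
- **Kₐ**: ((α ⥽ β) ∧ (α ⥽ γ)) → (α ⥽ (β ∧ γ))
- **Nₐ**: from α → β infer α ⥽ β

The least theory is iA⁻, and Λ ⊕ Γ is the least theory containing Λ and Γ. We write ψ(α) for the result of substituting α for p in ψ. In the following schemes, all formulas and the variable p are arbitrary.

- **JS**: θ_S ↔ (ψ(θ_S) ⥽ χ(θ_S))
- **JV**: θ_V ↔ (ψ(θ_V) ⥽ χ(θ_V))
- **Lₐ**: (□α → α) ⥽ α
- **W**: (α ⥽ β) → ((□β → α) ⥽ β)

Put iGLₐ⁻ := iA⁻ ⊕ Lₐ and iGLW⁻ := iA⁻ ⊕ W.

## 3 Semantics

Consider a Heyting algebra with a binary operation ⥽ such that

> (A ⥽ B) ∧ (B ⥽ C) ≤ A ⥽ C,
>
> (A ⥽ B) ∧ (A ⥽ C) ≤ A ⥽ (B ∧ C),  (†)
>
> A ⥽ B = ⊤ whenever A ≤ B.

These conditions restate Tr, Kₐ and Nₐ, so the formulas valid in the algebra form a theory.

Take the Boolean algebra of subsets of N = {0,1,2}, and define

> □A := {n ∈ N : every m < n belongs to A}.

Thus □A is the initial segment of N up to and including the *first gap* of A, meaning the least element missing from A. If there is no gap, □A = N. We expand the algebra in two ways:

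> in 𝔄_S, A ⥽ B := □(A → B);
>
> in 𝔄_V, A ⥽ B := □A → □B.

Both satisfy (†), because □ preserves intersections and N. In both, N ⥽ A = □A, so the notation agrees with §1.

A *polynomial* is a function of one set built from constants, Boolean operations and □. Once the other variables have values, a formula ψ(p) defines a polynomial in either algebra. We denote it by ψ too.

**Lemma 3.1** (First gap). *Let f be a polynomial. If B agrees with A on □f(A), then □f(B) = □f(A).*

*Proof.* Boolean operations act pointwise, and □ looks only at smaller numbers. So polynomials preserve agreement on any initial segment. Hence f(B) agrees with f(A) on □f(A). The two sets therefore have the same first gap, or neither has one. ∎

## 4 JV versus JS

**Theorem 4.1.** *𝔄_S validates JS and refutes JV.*

*Proof.* Put f(A) := ψ(A) → χ(A). Then ψ ⥽ χ defines the map A ↦ □f(A), and θ_S = □f(N). This set agrees with N on □f(N). By Lemma 3.1, □f(θ_S) = □f(N) = θ_S.

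The formula ¬p ⥽ ⊥ defines the map A ↦ □A. Its candidate θ_V is □□∅ = {0,1}, which the map sends to N. ∎

**Theorem 4.2.** *𝔄_V validates JV and refutes JS.*

*Proof.* Put B := □χ(N) and A := □ψ(B), so that θ_V = A → B. This set agrees with N on B, and with B on A. By Lemma 3.1, □χ(θ_V) = B and □ψ(θ_V) = A. Hence ψ(θ_V) ⥽ χ(θ_V) = A → B = θ_V.

The formula p ⥽ ⊥ defines the map A ↦ (□A → {0}). Its candidate θ_S is {0}, which the map sends to {0,2}. ∎

Both algebras validate excluded middle, so **Theorem 1.1(a) is proved**.

## 5 JV and iGLₐ⁻

We turn to derivations. In a given theory, write α ≤ β if α → β is provable, and α ≡ β if α ↔ β is provable. Two facts hold in every theory.

- **(B1)** If α′ ≤ α and β ≤ β′, then (α ⥽ β) ≤ (α′ ⥽ β′).
- **(B2)** □(α → β) ≤ (α ⥽ β) ≤ (□α → □β).

Fact (B1) follows from Nₐ and Tr. It shows that ≡ is a congruence, that □ is monotone, and that □β ≤ (α ⥽ β).

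For the first half of (B2), □(α → β) gives α ⥽ (α → β). Combine this with α ⥽ α by Kₐ and apply (B1). The second half is Tr.

Write α ≈ β if both α ⥽ β and β ⥽ α are provable. By Tr, if α ≈ α′ and β ≈ β′, then (α ⥽ β) ≡ (α′ ⥽ β′).

**Lemma 5.1.** *If σ ≤ □σ and σ ≤ (α ↔ β), then σ ≤ (ψ(α) ↔ ψ(β)).*

*Proof.* Use induction on ψ. Only the arrow case goes beyond IPC. If σ ≤ (γ → γ′), then σ ≤ □σ ≤ □(γ → γ′) ≤ (γ ⥽ γ′). So, by the induction hypothesis, σ implies arrows in both directions between the two versions of each argument. Now apply Tr. ∎

The next lemma is the syntactic form of Lemma 3.1. Passing to γ ∧ □γ is de Jongh's familiar device for getting transitivity from Löb's axiom.

**Lemma 5.2.** *In a theory containing Lₐ:*

1. *□γ ≤ □□γ;*
2. *if □ψ(α) ≤ (α ↔ β), then ψ(α) ≈ ψ(β).*

*Proof.* Let δ := γ ∧ □γ. Since □δ ≤ □γ, we have (□γ → γ) ≤ (□δ → δ). So Lₐ for δ gives

> ⊢ (□γ → γ) ⥽ (γ ∧ □γ).

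By (B1), any two formulas lying between γ ∧ □γ and □γ → γ are related by ≈. In particular γ ≈ δ, and (B2) gives □γ ≤ □δ ≤ □□γ.

For (2), take γ := ψ(α). Lemma 5.1 with σ := □γ gives □γ ≤ (γ ↔ ψ(β)). This puts ψ(β) in the same interval as γ. ∎

**Theorem 5.3.** *iA⁻ ⊕ JV = iGLₐ⁻.*

*Proof.* Assume JV. Take ψ := (p → □β) → β and χ := β, with p not in β. Then ψ(□β) ≡ β, so θ_V ≡ (β ⥽ β) ≡ ⊤. The JV equation thus reads ⊤ ↔ ((□β → β) ⥽ β), which is Lₐ.

Conversely, assume Lₐ. Put β := χ(⊤) and α := ψ(□β), so that θ_V = α ⥽ β. From □β ≤ θ_V ≤ (□α → □β) we get

> □β ≤ (⊤ ↔ θ_V) and □α ≤ (□β ↔ θ_V).

By Lemma 5.2(2), β ≈ χ(θ_V) and α ≈ ψ(θ_V). Hence θ_V ≡ (ψ(θ_V) ⥽ χ(θ_V)). ∎

**Remark 5.4.** The Kripke frames of [LV19] also give incomparability over iA⁻ ⊕ Di, where Di is ((α ⥽ γ) ∧ (β ⥽ γ)) → ((α ∨ β) ⥽ γ). This can be recovered as follows.

The algebra 𝔄_S validates Di. In 𝔄_V, keep only the sets that contain 0 if they contain 1. They form a finite distributive lattice, hence a Heyting algebra. It is closed under ⥽, since every value of ⥽ contains 0.

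Conditions (†) and the refutation of JS are unaffected. The axiom Lₐ persists, because the new implication is contained in the Boolean one and ⥽ is antitone on the left. Finally, □(A ∪ B) = □A ∪ □B for these sets, which gives Di.

## 6 The Join

Let X be the scheme θ_V ↔ θ_S.

**Theorem 6.1.** *iA⁻ ⊕ JV ⊕ JS = iGLW⁻ = iA⁻ ⊕ X.*

*Proof.* Assume JV and JS, so that Lₐ is available. Take ψ := (p → □β) → α and χ := β, with p fresh. Then

> θ_S ≡ ((□β → α) ⥽ β) ≤ (α ⥽ β) ≤ (□α → □β).

So □α ≤ (θ_S → □β), and therefore ψ(θ_S) ≤ (□α → α). By Lₐ, the formula ψ(θ_S) ⥽ α is provable. Now Tr and JS give

> (α ⥽ β) ≤ (ψ(θ_S) ⥽ β) ≡ θ_S,

which is W.

Next assume W. Its case α = β gives Lₐ, and hence JV. For arbitrary ψ and χ, put β := χ(⊤). Since □β ≤ (□β ↔ ⊤), Lemmas 5.1 and 5.2(1) give

> (□β → ψ(□β)) ≡ (□β → ψ(⊤)).

By W and (B1), (γ ⥽ β) ≡ ((□β → γ) ⥽ β) for every γ. Thus θ_V ≡ θ_S. This is X, and together with JV it gives JS.

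Finally, X for (p → α) ⥽ β, with p fresh, yields W. ∎

## 7 Extension Stability

Fix a variable q. Let φ ↦ φ° be the translation that fixes variables, commutes with the IPC connectives, and satisfies

> (α ⥽ β)° := (q → α°) ⥽ (q → β°).

A theory closed under substitution is *extension stable* if it proves q → φ° for each of its theorems φ and each variable q not in φ.

The variable p does not occur in the JS equation for ψ(p) ⥽ χ(p), so it can be renamed freely. In particular, the instances of JS are closed under substitution, as are those of Lₐ.

**Theorem 7.1.** *iGLₐ⁻ and iA⁻ ⊕ JS are extension stable.*

*Proof.* We show by induction on derivations that φ° is provable whenever φ is.

The IPC axioms, modus ponens and Tr translate to instances of themselves. So does Kₐ up to ≡, since q → (·) preserves conjunctions. The rule Nₐ is preserved because q → (·) is monotone.

Up to ≡, the axiom Lₐ for α translates to Lₐ for q → α°. With p chosen different from q, the scheme JS for ψ and χ translates to JS for q → ψ° and q → χ°. ∎

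This completes the proof of Theorem 1.1.

## 8 One Axiom for JS

Litak and Visser ask whether finitely many schematic fixed point equations suffice for JS [LV19, §7]. They also ask whether JS is equivalent to the following consequence of it [LV19, §9]:

- **W°**: ((α ∧ (α ⥽ β)) ⥽ β) → (α ⥽ β)

The answers are yes and no, respectively. Abbreviate θ := α ⥽ β and σ := θ ∧ □θ, and consider

- **J**: ((σ ∧ α) ⥽ (σ → β)) → ((σ → α) ⥽ (σ ∧ β))

**Theorem 8.1.** *iA⁻ ⊕ JS = iA⁻ ⊕ J.*

*Proof.* In the antecedent and the consequent of J, replace the displayed occurrences of σ by p ∧ □p, with p fresh. Both resulting formulas have θ_S ≡ θ. Their two JS equations make both sides of J equivalent to θ, which proves J.

Conversely, assume J. By (B1), θ lies between the consequent and the antecedent of J, so all three are equivalent. For α = ⊤ this gives □β ≤ □(σ ∧ β) ≤ □□β. Hence, for arbitrary α and β, we have σ ≤ (□θ ∧ □□θ) ≤ □σ.

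Now take α := ψ(⊤) and β := χ(⊤), so that θ = θ_S. Since σ ≤ (⊤ ↔ θ), Lemma 5.1 puts ψ(θ) between σ ∧ α and σ → α. Likewise it puts χ(θ) between σ ∧ β and σ → β. So ψ(θ) ⥽ χ(θ) also lies between the two sides of J, and is equivalent to θ. ∎

**Theorem 8.2.** *iA⁻ ⊕ W° does not prove JS.*

*Proof.* Take the upsets of the poset {a,b,c,d,e} in which c < d < e and a, b are isolated. Separately, assign *successors*: b, c, d to a; c, d to b; e to c; and none to d or e.

Let A ⥽ B consist of the points with no successor in A ∖ B. This set contains d and e, so it is an upset. Conditions (†) are immediate.

To verify W°, let T := A ⥽ B and k ∉ T. Let ℓ be the alphabetically last successor of k in A ∖ B. We claim that ℓ ∈ T.

- If ℓ is d or e, it has no successors.
- If ℓ = b, then k = a, so neither c nor d is in A ∖ B.
- If ℓ = c, then d ∈ A and d is a later successor of k. So d ∈ B, and hence e ∈ B.

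Thus ℓ witnesses k ∉ (A ∩ T) ⥽ B, as required.

Now take A = {b,e} and B = {b}, so that T = {a,b,d,e}. The candidate θ_S for A ⥽ (B ∧ □p) is T. Since c ∉ T, we have b ∉ □T. So a belongs to T but not to A ⥽ (B ∩ □T), and JS fails. ∎

## 9 Conclusions and Future Work

By (B2), every Lewis arrow lies between □(α → β) and □α → □β. On a three-element chain, each of these extremes supports exactly one of the two constructions. Theorem 8.2 excludes the de Jongh–Sambin candidate over W°, but leaves the following part of a question from [LV19] untouched.

**Open Question 9.1.** Does iA⁻ ⊕ W° have explicit fixed points by some other construction?
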